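\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Om}{\Omega}
\newcommand{\Omt}{\widetilde{\Omega}}
\newcommand{\dd}{{\rm d}}
\newcommand{\df}{{\rm d}f}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Img}{{\rm Im}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\begin{document}
\title[Closed forms and pole order spectra]
{Closed forms and pole order spectra of projective hypersurfaces with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a projective hypersurface with isolated singularities, Dimca and Saito expressed the pole order spectrum by subquotients of the Koszul cohomologies, and identified the images of the higher differentials with pieces of the torsion of the Brieskorn module. We deduce their theorem from one short exact sequence, given by the Poincar\'e lemma, and one integration by parts in Bernstein's functional equation. Gauss-Manin systems, their microlocalization, and the torsion bound coming from resolution of singularities are not needed. The method also gives a short proof of their criterion for the large roots of the Bernstein-Sato polynomial, and removes a hypothesis from it.
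\end{abstract}
\maketitle

\centerline{\bf Introduction}
\par\bigskip\noindent
Let $f\in R:=\C[x_1,\dots,x_n]$ be homogeneous of degree $d>0$, with $n\ge 2$. Set $Z:=\{f=0\}\subset\PP^{n-1}$ and $F:=f^{-1}(1)\subset\C^n$. Our standing hypothesis is
$$\dim\{\df=0\}\le 1.\leqno({\rm A})$$
Let $\Om^j$ be the module of polynomial $j$-forms, graded by $\deg x_i=\deg\dd x_i=1$. The cohomology $H^j_{\df\wedge}$ of the Koszul complex $(\Om^{\bullet},\df\wedge)$ inherits this grading. It vanishes for $j<n-1$ by (A), see \cite[Theorem 1.6.17]{BrHe}. Set
$$M:=H^n_{\df\wedge},\qquad N:=H^{n-1}_{\df\wedge}(-d),$$
so that $N_{k+d}$ consists of classes of forms of degree $k$. Exterior differentiation induces a morphism $\dd^{(1)}:N\to M$ of degree $-d$.

The Brieskorn module of $f$ is
$$H^nA_f^{\bullet}=\Om^n/\dd A_f^{n-1}\quad\hbox{with}\quad A_f^j:=\Ker(\df\wedge:\Om^j\to\Om^{j+1}),$$
and $t$ acts on it as multiplication by $f$. Let $T$ be its $t$-torsion. The subspaces $K_iT:=\Ker\,t^i$ ($i\ge 0$) induce a filtration $K$ on $T/tT$.

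The monodromy eigenspaces $\widetilde H^j(F,\C)_{\lambda}$ of the reduced Milnor cohomology carry the pole order filtration $P$, which is recalled in 2.1 below. The {\it pole order spectrum} is
$$\Sp_P(f):=\sum_{j,k\in\Z}(-1)^{n-1-j}\dim\Gr_P^p\widetilde H^j(F,\C)_{\lambda}\;t^{k/d},$$
where, here and below, $p$ and $\lambda$ are attached to $k$ by
$$p=\lfloor n-k/d\rfloor,\qquad\lambda=\exp(-2\pi ik/d).\leqno(1)$$
Write $S(V)(t):=\sum_k\dim V_k\,t^k$ for a graded vector space $V$. The purpose of this paper is to give a simple proof of the main theorem of Dimca and Saito on these objects.

\hd{Theorem 1} (\cite[Theorem 2]{DiSa2}). {\it There are graded morphisms $\dd^{(r)}:N^{(r)}\to M^{(r)}$ of degree $-rd$ for $r\ge 2$, with $N^{(r)}=\Ker\,\dd^{(r-1)}$ and $M^{(r)}={\rm Coker}\,\dd^{(r-1)}$, which have the following properties.

\smallskip\noindent
{\rm (a)} For $r\gg 0$ we have $\dd^{(r)}=0$, so that $N^{(r)}$, $M^{(r)}$ do not depend on $r$.

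\smallskip\noindent
{\rm (b)} For $r\gg 0$ we have $\Sp_P(f)=S(M^{(r)})(t^{1/d})-S(N^{(r)})(t^{1/d})$.

\smallskip\noindent
{\rm (c)} For $r\ge 2$ we have canonically $\Img\,\dd^{(r)}=\Gr^K_{r-1}(T/tT)$. All the $\dd^{(r)}$ with $r\ge 2$ vanish if and only if $T=0$.}

\medskip
The proof in \cite[Section 4]{DiSa2} compares the Milnor cohomology with the Gauss-Manin complex, and the latter with its microlocalization, keeping track of two filtrations. It relies on \cite[Ch.~6]{Di} and \cite{BaSa}. Note that (a) is not formal, since $M$ and $N$ are infinite dimensional when $Z$ is singular. It comes from the theorem that a fixed power of $t$ kills $T$, which is shown in \cite{BaSa} using an embedded resolution. The later accounts that we know (\cite[2.1]{Sa2}, \cite[Sections 1--3]{Sa3}, \cite[Section 2]{JuSa}) refer back to \cite{DiSa2}.

We use instead the subcomplex of {\it closed} forms of the Koszul complex. By the Poincar\'e lemma, the quotient is the same complex shifted by one. The resulting long exact sequence gives explicit formulas for $N^{(r)}$, $M^{(r)}$, $\dd^{(r)}$, from which (c) is read off. Contraction with the Euler field identifies the graded pieces of this subcomplex, term by term, with the complexes defining $P$, and this gives (b). Finally (a) follows from the next assertion, where $D$ denotes the Weyl algebra $R\langle\partial_1,\dots,\partial_n\rangle$.

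\hd{Proposition 1.} {\it Assume $b(s)f^s=Qf^{s+1}$, where $b(s)\in\C[s]$, and $Q\in D[s]$ has order at most $r$ in the $\partial_i$, with $r\ge 1$. Then $M^{(r)}_k=0$ unless $b(-k/d)=0$.}

\medskip
Here $M^{(1)}:=M$. Such an equation with $b(s)\ne 0$ exists by Bernstein's theorem \cite{Be}, whose short proof is reproduced in Remark~2.5. So the only facts taken for granted in the proof of Theorem~1 are the vanishing of Koszul cohomology stated above and the de Rham description of the Milnor cohomology by which $P$ is defined.

Several ingredients are old. The top cohomology of our subcomplex is Brieskorn's module $\Om^n/\df\wedge\dd\Om^{n-2}$, see \cite{Br}. For this module, the formula (1.1.4) and the relations with $M$ and with $P$ on $H^{n-1}(F,\C)$ are in \cite[1.5--1.8]{DiSa1}, which is the closest earlier work. The gamma factors in 2.2 are those of Dwork's exponential isomorphism, see for instance \cite[Section 2]{La}. The formulas in 1.2 are those of an exact couple \cite{Mas}, and a proof by means of a different long exact sequence, attached to $A_f^{\bullet}$, is suggested in \cite[Remark 4.10\,(iii)]{DiSa2}. The last assertion of (c) goes back to \cite{vSt} in the local analytic case. Lowering the order of a pole by the functional equation is a standard device, see for instance \cite{OaTa}. What we have not found in the literature is the use of the closed forms in all cohomological degrees, and the deduction of (a) from Proposition~1.

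Proposition~1 has a second application. Let $\Rc_f$ be the set of roots of $b_f(-s)$, with $b_f(s)$ the Bernstein-Sato polynomial. Set $M':=H^0_{\mm}M$ with $\mm:=(x_1,\dots,x_n)$.

\hd{Theorem 2.} {\it Assume that the singularities of $Z$ are weighted homogeneous, and that $f$ is not a polynomial in $n-1$ linear forms. Let $k>(n-1)d-n$ be an integer, with $(n,d,k)\ne(3,2,2)$. Then $k/d\in\Rc_f$ if and only if $M'_k\ne 0$.}

\medskip
This is \cite[Theorem 3]{DiSa2}, except that for $n\ge 4$ it is assumed there that $-k/d$ is not a root of a local Bernstein-Sato polynomial of $Z$. Dimca and Saito conjecture that this holds automatically, and Lemma~3.2 below confirms it. The excluded triple corresponds to a smooth conic, for which $1\in\Rc_f$ and $M_2=0$, so it must be excluded in loc.~cit.\ too. See \cite{Sa3}, \cite{Ba} for related results. The earlier proof uses \cite[Theorem 2]{Sa1}, \cite{dFEM}, and the duality \cite[Theorem 1]{DiSa2}. We need none of these (for the duality, see Remark~3.6).

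In Section~1 we construct the $\dd^{(r)}$ and determine their images. In Section~2 we compute the pole order filtration, and prove Proposition~1 and Theorem~1. Section~3, which is not needed for Theorem~1, contains the proof of Theorem~2.

\sect{1. Closed forms and Koszul cohomologies}
In this section we obtain the morphisms $\dd^{(r)}$ and their images from a long exact sequence.

\hd{1.1. The complex of closed forms.} Let $\iota$ be the contraction with $\frac1d\sum_ix_i\partial_i$. For a form $\omega$ of degree $m$, the formulas of Cartan and Euler give
$$\dd\iota\omega+\iota\,\dd\omega=\tfrac md\,\omega,\qquad\df\wedge\iota\omega+\iota(\df\wedge\omega)=f\omega.\leqno(1.1.1)$$
In order to get reduced cohomology later, set
$$\Omt^{\bullet}:=\Om^{\bullet}/(\C[f]\oplus\C[f]\,\df).$$
The subspace divided out is stable by $\dd$, $\df\wedge$, $\iota$, is acyclic for $\df\wedge$, and contains the constants. So $(\Omt^{\bullet},\df\wedge)$ still has cohomology $H^{\bullet}_{\df\wedge}$. Moreover $\Omt^{\bullet}$ is graded in strictly positive degrees, and hence is acyclic for $\dd$ by (1.1.1). Set
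$$C^j:=\Ker(\dd:\Omt^j\to\Omt^{j+1})=\dd\Omt^{j-1},\qquad\Hc^j:=H^j(C^{\bullet},\df\wedge).$$
Since $\dd$ and $\df\wedge$ anticommute, we have a short exact sequence of complexes
$$0\to(C^{\bullet},\df\wedge)\to(\Omt^{\bullet},\df\wedge)\xrightarrow{\ \dd\ }(C^{\bullet+1},-\df\wedge)\to 0.\leqno(1.1.2)$$
Its long exact sequence is
$$\cdots\to H^{j-1}_{\df\wedge}\xrightarrow{\ \delta\ }\Hc^j\xrightarrow{\ \beta\ }\Hc^j\to H^j_{\df\wedge}\xrightarrow{\ \delta\ }\Hc^{j+1}\to\cdots,\leqno(1.1.3)$$
where $\delta[\eta]=[\dd\eta]$ and $\beta[\dd\eta]=[\df\wedge\eta]$. The connecting morphism $\beta$ has degree $d$, and the others have degree $0$. To compute $\beta$ on a cocycle $\omega$ of degree $m$, we may take $\eta=\frac dm\,\iota\omega$, and then $\df\wedge\eta=\frac dm\,f\omega$ by (1.1.1). Denoting the multiplication by $f$ again by $t$, we get
$$t=\tfrac md\,\beta\quad\hbox{on}\ \ \Hc^j_m.\leqno(1.1.4)$$
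As only degrees $m>0$ occur, $t^i$ and $\beta^i$ have the same kernel and the same image.

\hd{1.2. Construction of $\dd^{(r)}$.} Set
$$\Hc:=\Hc^n=\Om^n/\df\wedge\dd\Om^{n-2},\qquad L_i:=\Ker\,\beta^i\subset\Hc,\qquad L:=\textstyle\bigcup_iL_i.$$
By (1.1.3) we have $\Hc/\beta\Hc=M$, and $\delta:N\to\Hc$ has image $L_1$. The latter morphism has degree $-d$ because of the shift in the definition of $N$. For $r\ge 1$ define
$$\begin{gathered}N^{(r)}:=\delta^{-1}(\beta^{r-1}\Hc),\qquad M^{(r)}:=\Hc/(L_{r-1}+\beta\Hc),\\
\dd^{(r)}\nu:=[u]\in M^{(r)}\quad\hbox{if}\ \ \nu\in N^{(r)},\ \ \delta\nu=\beta^{r-1}u.\end{gathered}\leqno(1.2.1)$$
Here $u$ is unique modulo $L_{r-1}$. So $\dd^{(r)}$ is well defined and has degree $-rd$. For $r=1$ we recover $\dd^{(1)}:N\to M$.

The class $[u]$ vanishes if and only if $\beta^{r-1}u\in\beta^r\Hc$. Hence $\Ker\,\dd^{(r)}=N^{(r+1)}$. An element $u$ occurs in (1.2.1) if and only if $\beta^{r-1}u\in\Img\,\delta=L_1$, that is, $u\in L_r$. Hence
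$$\Img\,\dd^{(r)}=(L_r+\beta\Hc)/(L_{r-1}+\beta\Hc),\leqno(1.2.2)$$
and ${\rm Coker}\,\dd^{(r)}=M^{(r+1)}$. Since $\bigcap_r\beta^r\Hc=0$ for reasons of degree, the limit terms are
$$N^{(\infty)}:=\textstyle\bigcap_rN^{(r)}=\Ker\,\delta,\qquad M^{(\infty)}:=\varinjlim M^{(r)}=\Hc/(L+\beta\Hc).\leqno(1.2.3)$$

\hd{Proposition 1.3.} {\it The assertion {\rm (c)} of Theorem~$1$ holds for these morphisms.}

\medskip\noindent
{\it Proof.} By definition $H^nA_f^{\bullet}=\Hc/\Img\,\delta=\Hc/L_1$. Using (1.1.4), we get
$$T=L/L_1,\qquad K_iT=L_{i+1}/L_1,\qquad T/tT=L/(L_1+\beta L).$$
So for $r\ge 2$
$$\Gr^K_{r-1}(T/tT)=(L_r+\beta L)/(L_{r-1}+\beta L).$$
This maps onto (1.2.2), and the map is injective because $L\cap\beta\Hc=\beta L$. If these spaces vanish for all $r\ge 2$, then $T=tT$. This forces $T=0$, since the degrees of $T$ are bounded below. The converse is clear.\qed

\hd{Remark 1.4.} The $\dd^{(r)}$ agree with the morphisms used in \cite{DiSa2}, which are the differentials of the spectral sequence of the double complex $(\Om^{\bullet};\dd,\df\wedge)$. The $r$-th of these sends $[\eta_0]$ to $[\dd\eta_{r-1}]$ when $\df\wedge\eta_0=0$ and $\df\wedge\eta_i=\dd\eta_{i-1}$ for $0<i<r$. These relations imply $\delta[\eta_0]=\beta^{r-1}[\dd\eta_{r-1}]$, and the agreement follows by induction on $r$.

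\sect{2. Pole order filtration and functional equation}
In this section we identify the limit terms (1.2.3), and show that they are reached after finitely many steps.

\hd{2.1. Pole order filtration.} We recall the definition, see \cite[Ch.~6]{Di}, \cite[3.1]{DiSa2}. Set
$$E^j_m:=\Ker(\iota:\Om^j_m\to\Om^{j-1}_m)=\Gamma(\PP^{n-1},\Om^j_{\PP^{n-1}}(m))\quad\hbox{for}\ \ m>0,$$
and $E^j_m:=0$ for $m\le 0$. For $k\in\Z$, the spaces of multivalued forms
$$\Pc_k^j:=f^{-m/d}E^j_m\quad\hbox{with}\quad m=k-(n-1-j)d\leqno(2.1.1)$$
make up a complex $\Pc_k^{\bullet}$ with differential $\dd$, and $\Pc_k^{\bullet}\subset\Pc_{k+d}^{\bullet}$. Let $p,\lambda$ be as in (1). Restriction to $F$ identifies $\bigcup_i\Pc_{k+id}^{\bullet}$ with the $\lambda$-part of the algebraic de Rham complex of $F$, which computes $H^{\bullet}(F,\C)_{\lambda}$. Then
$$P^pH^j(F,\C)_{\lambda}:=\Img\bigl(H^j\Pc_k^{\bullet}\to H^j(F,\C)_{\lambda}\bigr),$$
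and $P^{p+1}$ is obtained by replacing $k$ with $k-d$. (To compare with \cite[3.1]{DiSa2}, write $k=k'+(n-1-p)d$ with $1\le k'\le d$. Then $m=(j-p)d+k'$, which is positive exactly when $j\ge p$. One may use sheaves or their global sections, by Bott's vanishing theorem.)

For the reduced cohomology, $\Pc_k^{\bullet}$ is replaced by its quotient $\widetilde\Pc_k^{\bullet}$ by the constant functions contained in $\Pc^0_k$.

\hd{Proposition 2.2.} {\it For $k\in\Z$ and $p,\lambda$ as in $(1)$, we have}
$$\Gr_P^p\widetilde H^j(F,\C)_{\lambda}=\begin{cases}M_k^{(\infty)}&\hbox{if}\ \ j=n-1,\\ N_k^{(\infty)}&\hbox{if}\ \ j=n-2,\\ 0&\hbox{otherwise}.\end{cases}$$

\noindent
{\it Proof.} Let $m$ be as in (2.1.1). If $m\le 0$, then $C^{j+1}_m$ and $\widetilde\Pc_k^j$ both vanish. If $m>0$, then by (1.1.1) $\iota$ maps the closed forms in $\Om^{j+1}_m$ bijectively onto $E^j_m$, with inverse $\frac dm\,\dd$. It sends $f^{i-1}\df$ to $f^i$. So we get bijections
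$$\varphi:C^{j+1}_m\to\widetilde\Pc_k^j,\qquad\varphi(\omega):=\Gamma(\tfrac md)\,f^{-m/d}\,\iota\omega,$$
where $\Gamma$ is the gamma function. Again by (1.1.1),
$$\dd\varphi(\omega)=\tfrac md\,\Gamma(\tfrac md)\,f^{-m/d-1}(f\omega-\df\wedge\iota\omega)=\varphi(\df\wedge\omega).$$
Thus $\varphi$ is an isomorphism of complexes, and $H^j\widetilde\Pc_k^{\bullet}=\Hc^{j+1}_m$. For a cocycle $\omega$ we have $\varphi(\frac dm\,f\omega)=\varphi(\omega)$. By (1.1.4) this means that the inclusion $\Pc_k^{\bullet}\subset\Pc_{k+d}^{\bullet}$ induces $\beta$.

Hence $\widetilde H^j(F,\C)_{\lambda}$ is the inductive limit of the $\Hc^{j+1}_{m+id}$ along $\beta$, and $P^p$ is the quotient of $\Hc^{j+1}_m$ by its $\beta$-torsion. So $\Gr_P^p$ is the degree $m$ part of
$$\Hc^{j+1}/(\beta\hbox{-torsion}+\beta\Hc^{j+1}).\leqno(2.2.1)$$
For $j=n-1$ we have $m=k$, and this is $M_k^{(\infty)}$. For the other $j$ we use (1.1.3) and the vanishing of $H^i_{\df\wedge}$ for $i<n-1$. If $j=n-2$, then $\beta$ is injective, and (2.2.1) is the kernel of $\delta$ on $H^{n-1}_{\df\wedge}$. Its part of degree $m=k-d$ is $N_k^{(\infty)}$. If $j<n-2$, then $\beta$ is surjective, and if $j\ge n$, then $\Hc^{j+1}=0$.\qed

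\hd{2.3. Proof of Proposition 1.} Let $\omega=g\,\dd x_1\wedge\dots\wedge\dd x_n\in\Om^n_k$. Moving the derivations to the left, write
$$gQ=q+\textstyle\sum_i\partial_iQ_i,$$
where $q\in R[s]$, and the $Q_i\in D[s]$ have order at most $r-1$. Then $Q_if^{s+1}\in R[s]f^{s+2-r}$. Multiply the functional equation by $\omega$ and put $s=-k/d$. With $m:=k+(r-2)d$ we get
$$b(-\tfrac kd)\,f^{-k/d}\omega=f^{1-k/d}\omega'+\dd(f^{-m/d}\eta)$$
for some $\omega'\in\Om^n$, $\eta\in\Om^{n-1}$, that is,
$$f^{r-1}\bigl(b(-\tfrac kd)\,\omega-f\omega'\bigr)=f\,\dd\eta-\tfrac md\,\df\wedge\eta.$$
Taking homogeneous components, we may assume that $\eta$ has degree $m$. The right-hand side then represents $(t-\frac md\beta)[\dd\eta]$, which is zero in $\Hc$ by (1.1.4). Therefore
$$b(-\tfrac kd)\,[\omega]\in\Ker\,t^{r-1}+t\Hc=L_{r-1}+\beta\Hc.$$
So the number $b(-\frac kd)$ annihilates $M^{(r)}_k$.\qed

\hd{2.4. Proof of Theorem 1.} The morphisms were constructed in 1.2, and (c) is Proposition~1.3. Choose a functional equation with $b(s)\ne 0$. Since $b(s)$ has finitely many roots, Proposition~1 shows that $M^{(r)}$ is finite dimensional for some $r$. The sequence of surjections $M^{(r)}\to M^{(r+1)}\to\cdots$ is then stationary, which is (a). In particular $M^{(r)}=M^{(\infty)}$ and $N^{(r)}=N^{(\infty)}$ for $r\gg 0$, and (b) follows from Proposition~2.2.\qed

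\hd{Remark 2.5.} For completeness we recall why the functional equation exists. The argument is due to Bernstein and Joseph, see \cite{Be}, \cite{Co}. Let $W:=D\otimes_{\C}\C(s)$, and let $W_i$ be spanned by the $x^a\partial^{a'}$ with $|a|+|a'|\le i$. Dimensions are taken over $\C(s)$.

If $v$ is a nonzero element of a $W$-module, then $W_i\to{\rm Hom}(W_iv,W_{2i}v)$ is injective. Indeed, if $Q\in W_i$ kills $W_iv$, then $[Q,x_j],[Q,\partial_j]\in W_{i-1}$ kill $W_{i-1}v$, and vanish by induction. So $Q$ is a scalar, hence zero. It follows that $\dim W_{2i}v\ge(\dim W_i)^{1/2}\ge c\,i^n$, with $c>0$ depending only on $n$. On the other hand $\dim W_if^s\le c'i^n$ for $i\ge1$ and some $c'$, since every element of $W_if^s$ has the form $gf^{s-i}$ with $\deg g\le(d+1)i$.

Suppose $f^s\notin Wf^{s+1}$. Shifting $s$, we see that $f^{s+j}$ is nonzero in $Wf^{s+j}/Wf^{s+j+1}$ for every $j$. Adding the lower bounds for $0\le j<l$ gives
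$$l\,c\,i^n\le\dim W_{2i+ld}f^s\le c'(2i+ld)^n.$$
This is false for $l>2^nc'/c$ and $i\gg 0$. So $f^s\in Wf^{s+1}$, and it remains to clear denominators.

\sect{3. Roots of Bernstein-Sato polynomials}
In this section we prove Theorem~2, whose hypotheses on $f$ are assumed in 3.1--3.5. Note that its inequality can be written as $k\ge(n-1)(d-1)$.

\hd{3.1. The singular points of $Z$.} Set $f_i:=\partial_if$. Choose the coordinates so that the hyperplane defined by $y:=x_n$ avoids ${\rm Sing}\,Z$ and is transversal to $Z$. Then $M'=\Ker(M\to M[y^{-1}])$, and $f_1,\dots,f_{n-1},y$ is a regular sequence. So
$$B:=R/(f_1,\dots,f_{n-1})$$
is a free graded $\C[y]$-module of rank $(d-1)^{n-1}$, with generators of degrees at most $(n-1)(d-2)$. Euler's formula reads $f=\frac1d\,yf_n$ in $B$.

Write $f=y^dh$ with $h$ a polynomial in the $x_i/y$ ($i<n$), and let $\Om'^{\,\bullet}$ denote the polynomial forms in these $n-1$ variables. The space
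$$\Xi:=\Om'^{\,n-1}/\dd h\wedge\Om'^{\,n-2}\cong B[y^{-1}]_0$$
has dimension $(d-1)^{n-1}$. It is the direct sum of its analytic localizations $\Xi_z$ at the critical points $z$ of $h$. We use three classical facts about a weighted homogeneous isolated singular point $z\in Z$.

\smallskip\noindent
(i) There are local analytic coordinates $u_i$ and weights $w_i\in(0,\frac12]$ such that $v(h)=h$ for $v:=\sum_iw_iu_i\partial/\partial u_i$, see \cite{SaK}.

\smallskip\noindent
(ii) We have $\dim\Xi_z=\prod_i(1/w_i-1)$. The eigenvalues of the Lie derivative ${\rm Lie}_v$ on $\Xi_z$, called the {\it spectral numbers} at $z$, are at most $\sum_i(1-w_i)$. Both follow from the Poincar\'e series $\prod_i(t^{w_i}-t)/(1-t^{w_i})$ of $\Xi_z$, see also \cite{MiOr}.

\smallskip\noindent
(iii) If $-\alpha$ is a root of the local Bernstein-Sato polynomial of $Z$ at $z$ (which does not depend on the local equation), then $\alpha$ is $1$ or a spectral number, see \cite{Mal}, \cite[Ch.~6]{Ka}.

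\smallskip
The action of $h$ on $\Xi_z$ is zero for $z\in Z$ by (i), and is invertible for $z\notin Z$. So its kernel and cokernel on $\Xi$ are both identified with $\Xi_Z:=\bigoplus_{z\in{\rm Sing}\,Z}\Xi_z$.

\hd{Lemma 3.2.} {\it We have $\dim\Xi_Z<(d-1)^{n-1}$, and every spectral number is strictly smaller than $(n-1)(d-1)/d$.}

\medskip\noindent
{\it Proof.} If $\Xi_Z=\Xi$, then $f$ vanishes in $B[y^{-1}]$, and hence $f_n$ vanishes in $B$. So $f_n$ is a $\C$-linear combination of $f_1,\dots,f_{n-1}$, and $f$ is a polynomial in $n-1$ linear forms, contrary to the hypothesis.

The function $\chi(w):=\log(1/w-1)$ is decreasing and convex on $(0,\frac12]$. If $\bar w$ is the mean of the weights at $z$, then
$$(n-1)\chi(\bar w)\le\textstyle\sum_i\chi(w_i)=\log\dim\Xi_z<(n-1)\chi(1/d).$$
Thus $\bar w>1/d$, and the second assertion follows from (ii).\qed

\medskip
Bounds of this kind for arbitrary singularities are obtained by deeper methods in \cite{dFEM} for the log canonical threshold, and in \cite{Pa} for the minimal exponent. The local calculation in the next proof is that of \cite[5.1, 5.3]{DiSa2}.

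\hd{Lemma 3.3.} {\it For $k\ge(n-1)(d-1)$, the composition of $\dd^{(1)}:N_{k+d}\to M_k$ with $M_k\to M[y^{-1}]_k\cong\Xi_Z$ is bijective, and $M'_k\cong M_k^{(r)}$ for every $r\ge 2$.}

\medskip\noindent
{\it Proof.} Since $f_1,\dots,f_{n-1}$ is a regular sequence, taking the coefficient of $\dd x_1\wedge\dots\wedge\dd x_{n-1}$ identifies $N_{k+d}$ with the kernel of $f_n$ on $B_{k-n+1}$. As $k-n+1\ge(n-1)(d-2)$, the inclusion $B\subset B[y^{-1}]$ is an equality in this degree. So restriction to $y=1$ identifies $N_{k+d}$ with the kernel $\Xi_Z$ of $h$ on $\Xi$.

Set $\sigma:=\dd\log(y^d)$. An element of $\Om^{n-1}[y^{-1}]_k$ is uniquely written as $\psi=y^k(\theta+\sigma\wedge\eta)$ with $\theta\in\Om'^{\,n-1}$, $\eta\in\Om'^{\,n-2}$. Its restriction to $y=1$ is $\theta$, and
$$\df\wedge\psi=y^{k+d}\,\sigma\wedge(h\theta-\dd h\wedge\eta),\qquad\dd\psi=y^k\,\sigma\wedge(\tfrac kd\,\theta-\dd\eta).$$
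The first formula, which holds in every degree, gives $M[y^{-1}]_k=\Xi/h\Xi=\Xi_Z$. Assume $\df\wedge\psi=0$, and let $\iota_v$ be the contraction with $v$ near $z\in{\rm Sing}\,Z$. Then $\dd h\wedge(\eta-\iota_v\theta)=0$. Since $z$ is an isolated critical point, $\eta-\iota_v\theta$ is a multiple of $\dd h$, and so $\dd\eta={\rm Lie}_v\theta$ in $\Xi_z$. The composition in question therefore acts on $\Xi_z$ as $\frac kd-{\rm Lie}_v$, which is invertible by Lemma~3.2.

It follows that $M_k=M'_k\oplus\dd^{(1)}N_{k+d}$ and $N^{(2)}_{k+d}=0$. The latter holds also for every larger $k$. So the source of $\dd^{(r)}:N^{(r)}_{k+rd}\to M^{(r)}_k$ vanishes for $r\ge 2$.\qed

\medskip
The following partial converse of Proposition~1 adapts the classical argument for an isolated singularity, see \cite{Mal}, \cite[Ch.~6]{Ka}.

\hd{Lemma 3.4.} {\it If $k/d\in\Rc_f$ is neither $1$ nor a spectral number, then $M^{(2)}_k\ne 0$.}

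\medskip\noindent
{\it Proof.} Let $G$ be the cokernel of $s+k/d$ on $D[s]f^s/D[s]f^{s+1}$. It is nonzero, because $b_f(s)$ is the minimal polynomial of $s$ on the latter module. It is generated over $D$ by the class $e$ of $f^s$. From $(s+1)f_if^s=\partial_if^{s+1}$ and $k\ne d$ we get $f_ie=0$, so $G$ is supported on the critical locus of $f$. At a nonzero critical point, $f$ is a unit times $h$, and $G$ vanishes there by (iii). Thus $G$ is supported at the origin. By Kashiwara's equivalence (see \cite{Co}, \cite{Ka}) it is a direct sum of copies of $D/D\mm=\C[\partial_1,\dots,\partial_n]$. In particular $\overline G:=G/\sum_i\partial_iG\ne 0$.

Since $D=R+\sum_i\partial_iD$, the map
$$\rho:\Om^n\to\overline G,\qquad g\,\dd x_1\wedge\dots\wedge\dd x_n\mapsto[ge]$$
is surjective. It kills $\df\wedge\Om^{n-1}$, as $f_ie=0$. It kills $\dd A_f^{n-1}$, as $\sum_ia_if_i=0$ implies $\sum_i\partial_i(a_ie)=\bigl(\sum_i\partial a_i/\partial x_i\bigr)e$. It kills $\Om^n_m$ for $m\ne k$, as $\sum_i\partial_i(x_ige)=(m-k)ge$ for $g\in R_{m-n}$. So $\overline G$ is a quotient of $M^{(2)}_k$.\qed

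\hd{3.5. Proof of Theorem 2.} If $M'_k\ne 0$, then $M^{(r)}_k\ne 0$ for all $r$ by Lemma~3.3, and $k/d\in\Rc_f$ by Proposition~1. If $k/d\in\Rc_f$ and $k\ne d$, then $M'_k\cong M^{(2)}_k\ne 0$ by Lemmas~3.2--3.4.

There remains the case $k=d$. Then $(n-2)(d-1)\le 1$. Since $d\ge 2$ and the triple $(3,2,2)$ is excluded, we have $n=2$. Here $M_d=\Om^2_d$ has dimension $d-1$, so that $\dim M'_d=d-1-\dim\Xi_Z>0$ by Lemmas~3.2 and 3.3. Both conditions of the theorem therefore hold.\qed

\hd{Remark 3.6.} The duality \cite[Theorem 1]{DiSa2} (see also \cite{vStWa}, \cite{Se}) played no role above. We note that its proof in \cite{DiSa2} also reduces to one long exact sequence, with no new idea. Assume only (A), and let $y$ be a general linear form. Set $M'':=M/M'$ and $D_i(X):={\rm Ext}_R^{n-i}(X,\Om^n)$. By graded local duality \cite[3.6]{BrHe}, $D_i(X)=0$ unless $0\le i\le\dim X$, and $D_0(X)$ is the graded dual of $H^0_{\mm}X$.

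Shift the Koszul complex so that its cohomology is $N$ in degree $-1$ and $M$ in degree $0$, and call it $\mathcal K$. The wedge product gives ${\bf R}{\rm Hom}_R(\mathcal K,\Om^n[n])=\mathcal K(nd)$. Dualizing the triangle $N[1]\to\mathcal K\to M$, we get canonically
$$D_1(M)=N(nd),\qquad D_0(N)=0,\qquad 0\to D_0(M)\to M(nd)\to D_1(N)\to 0.$$
By the second equality $y$ is injective on $N$. It is then injective on $D_1(N)$, because $D_1(N/yN)=0$. Since $D_0(M)$ has finite length, the exact sequence gives $D_0(M)=M'(nd)$ and $D_1(N)=M''(nd)$. Finally $D_1(M')=D_0(M'')=0$, whence $D_0(M')=D_0(M)$ and $D_1(M'')=D_1(M)$. These are all the assertions of the duality theorem.

\end{document}
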